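# Persuading Every Receiver by Parts: Optimal Universal Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several independent sources each observe one summand of a payoff and signal about it separately. A receiver acts according to her posterior mean of the sum. If her decision rule is known, separate signals achieve a constant times the square of the value $q$ that a fully informed sender could achieve. If one experiment must serve every decision rule, the best known guarantee is of order $q^{2+\varepsilon}$ for every $\varepsilon>0$ (Jia, Wang and Xu 2026). We determine what can be guaranteed in the second case. With arbitrarily many sources, a nondecreasing function $f(q)$ can be guaranteed up to a constant factor if and only if it is at most $q^2\exp(-\eta\log(1/q)/\log\log(1/q))$ for some $\eta>0$ and all small $q$. In particular, no constant multiple of $q^2$ can be guaranteed. With $n$ sources a quadratic guarantee is possible, and its optimal constant is of order $1/n$. Both positive results come from one construction, in which each source tells the truth except that it pools a small share of its high states with lower ones. Both impossibility results come from one family of priors.

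*Key words:* Bayesian persuasion; decentralized information design; robustness; sums of independent random variables.

## 1. Introduction

The basic model of Bayesian persuasion (Kamenica and Gentzkow 2011) has one sender who observes the entire state. In many applications the state is spread among several parties. The divisions of a firm report their own earnings, for example, and the components of a product are tested in different laboratories. Such parties can agree on a disclosure policy in advance, but each signal can depend only on what its own source observes.

Jia, Wang and Xu (2026) call this *persuasion by parts*. For independent sources and an additive payoff, they prove two guarantees in terms of the value $q$ of the best joint experiment. When the receiver's decision rule is known, separate experiments achieve a constant times $q^2$. When it is not, a single *universal* experiment achieves every exponent $2+\varepsilon$, simultaneously for all decision rules.

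These results leave a gap between known and unknown receivers. Can a universal experiment achieve a constant times $q^2$? If not, how much must it lose, and how does the loss depend on the number of sources? In this paper we answer these questions.

### 1.1. Why Universal Experiments Matter

**Unknown receivers.** A disclosure policy is often fixed before its audience is known. A universal experiment depends only on the prior.

**Heterogeneous audiences.** A public report is read by receivers with different standards. A universal guarantee applies to each of them separately, and not only to their average.

### 1.2. The Main Difficulty

A receiver with a low standard is best persuaded by spreading good news thinly over many states. A receiver with a high standard is persuaded only if good news is delivered undiluted. With many sources, the cost of dilution compounds.

**Example 1.** Each of $n$ independent sources has value $1$ with probability $p$ and value $0$ otherwise, where $p$ is much smaller than $1/n$.

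Consider first a receiver who acts when her posterior mean of the sum is at least $2np$. A joint sender persuades her with probability $1/2$, whereas full disclosure does so with probability at most $np$. To reach a constant probability, the sources must pool a constant fraction $\theta$ of their good news with bad news.

Now consider a receiver who acts only when her posterior mean is $n$. She must receive undiluted good news from every source. Pooling therefore lowers the probability of persuading her from $p^n$ to $(1-\theta)^np^n$. For $q=p^n$ and $p$ of order $1/n$, the loss is exponential in $\log(1/q)/\log\log(1/q)$. ∎

In this example the second receiver can absorb the loss, because $(1-\theta)^nq$ is still far larger than $q^2$. We show that adding one more source removes this slack. We also show that no prior forces a loss of larger order.

### 1.3. Main Contributions

1. **A characterization of universal guarantees** (Theorem 1 and Corollary 1). With arbitrarily many sources, the optimal guarantee is $q^2\exp(-\eta\log(1/q)/\log\log(1/q))$, up to constant factors and the choice of $\eta>0$. The smallest attainable $\eta$ is proportional to the value guaranteed at $q=1$.

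2. **The optimal dependence on the number of sources** (Theorem 2). With $n$ sources, the best constant in a quadratic universal guarantee lies between $10^{-5}/n$ and $256/n$. No logarithmic factor in $n$ or $q$ is needed.

The positive results hold for all integrable priors and all monotone decision rules. The negative results use only two-point priors and receivers with a deterministic cutoff. We have not optimized the absolute constants.

### 1.4. Literature Review

The closest work is Jia, Wang and Xu (2026), from which we take the model, the benchmark and the notion of a universal experiment. Theorem 1(a) implies their guarantee with exponent $2+\varepsilon$. To our knowledge, the matching bounds of Theorems 1 and 2 are new. Those authors also ask for the best constant when the receiver's cutoff is known, a question that we do not study. Our proofs do not use their results.

Persuasion through the posterior mean is studied by Gentzkow and Kamenica (2016) and Dworczak and Martini (2019). Kolotilin et al. (2017) consider a receiver with private information. Babichenko et al. (2022) ask how well one scheme can perform against the benchmark of a sender who knows the receiver's utility. In these papers a single sender observes the whole state.

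Our probabilistic tools are classical. We describe the benchmark by the formula of Rockafellar and Uryasev (2000) for conditional value-at-risk. Lemma 4 uses symmetrization to attribute a large overshoot of a sum to large individual jumps, in the spirit of Hoffmann-Jørgensen (1974). We handle atoms with the distributional transform (Rüschendorf 2009).

## 2. Model

### 2.1. Setup

A *prior* is a finite family of independent integrable random variables $X_1,\dots,X_n$ with laws $\mu_1,\dots,\mu_n$. Source $i$ observes $X_i$. We write $X=(X_1,\dots,X_n)$ and $S=\sum_iX_i$.

An *experiment* is a signal $\sigma$ jointly distributed with $X$. It is a *product experiment* if $\sigma=(\sigma_1,\dots,\sigma_n)$ and the pairs $(X_i,\sigma_i)$ are independent. The posterior mean of $S$ is then
$$M=\sum_{i=1}^nM_i,\qquad M_i=\mathbf E[X_i\mid\sigma_i].$$

### 2.2. Receivers and Values

A *decision function* is a nondecreasing, right-continuous map $h:\mathbb R\to[0,1]$. A receiver with posterior mean $m$ takes the senders' preferred action with probability $h(m)$. The *joint value* is
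$$V(h)=\sup_\sigma\ \mathbf E\,h\big(\mathbf E[S\mid\sigma]\big),$$
where the supremum is over all experiments. A receiver with *cutoff* $t$ has $h(m)=\mathbf 1\{m\ge t\}$, and we write $V(t)$ for the corresponding joint value.

### 2.3. Universal Guarantees

**Definition 1.** A nondecreasing function $f:[0,1]\to[0,1]$ is a *universal guarantee* if every prior has a product experiment such that
$$\mathbf E\,h(M)\ge f(V(h))\qquad\text{for every decision function }h.$$
It is a *universal guarantee for $n$ sources* if this holds for every prior with $n$ sources.

The product experiment may depend on the prior but not on $h$. The benchmark $V(h)$ may use a different joint experiment for each $h$.

## 3. Towards a Universal Experiment

This section reduces the problem to a sequence of cutoffs and describes the experiments that we use. The proofs are in Appendix A.

### 3.1. Reduction to Dyadic Cutoffs

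For $k\ge1$, let
$$q_k=2^{-k},\qquad T_k=\inf_{b\in\mathbb R}\Big\{b+\frac{\mathbf E(S-b)^+}{q_k}\Big\},\qquad e_k=\mathbf E(S-T_k)^+ .$$
The number $T_k$ is the mean of the top $q_k$ fraction of $S$. It is finite and nondecreasing in $k$, so $e_k$ is nonincreasing. Fix quantiles $b_k$ such that
$$\mathbf P(S\ge b_k)\ge q_k/2\ge\mathbf P(S>b_k).$$

**Lemma 1.**

1. If $V(t)>q_k$, then $t\le T_k$.
2. If $\mathbf P(S\ge T_k)<q_k/2$, then $b_k<T_k$, $e_k>0$, and $T_l-b_k\le 2e_k/q_l$ for every $l\ge1$.

**Lemma 2.** Let $f:[0,1]\to[0,1]$ satisfy $f(0)=0$, with $f(q)/q$ nondecreasing. If $\mathbf P(M\ge t)\ge f(V(t))$ for every cutoff $t$, then $\mathbf E\,h(M)\ge f(V(h)/2)$ for every decision function $h$.

Our task is therefore to make $\mathbf P(M\ge T_k)$ large for all $k$ at once. If $\mathbf P(S\ge T_k)$ is already about $q_k^2$, it suffices to disclose almost everything. Otherwise we must raise the posterior mean from a lower level up to $T_k$.

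### 3.2. A Pooling Construction

A source can raise the posterior mean at a state $x$ by pooling $x$ with a small share of much higher states $z$. We say that $x$ is *lifted* and that this share of $z$ is *spent*. The next lemma records both effects.

**Lemma 3.** Let $\mathcal K$ be a set of positive integers, and let $y_k>0$ for $k\in\mathcal K$. Let $g_{ik}(x,z)\ge0$ be measurable functions that vanish unless $z-x>2y_k$ and satisfy $\sum_{k\in\mathcal K}g_{ik}\le1/2$. Define
$$\kappa_i(z)=\int\sum_{k\in\mathcal K}g_{ik}(x,z)\,\mu_i(dx),\qquad r_{ik}(x)=\frac1{2y_k}\int g_{ik}(x,z)\,(z-x)\,\mu_i(dz).$$
There is a product experiment such that, almost surely and for every $k\in\mathcal K$,
$$\mathbf P(M\ge S\mid X)\ge\prod_i\big(1-\kappa_i(X_i)\big),\tag{1}$$
$$\mathbf P(M\ge S+y_k\mid X)\ge\frac12\min\Big\{\frac{q_k}2,\ \sum_ir_{ik}(X_i)\Big\}\prod_i\big(1-\kappa_i(X_i)\big).\tag{2}$$

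The resource available for lifting is measured by
$$U_i(x,r)=\int_{z>x+r}(z-x)\,\mu_i(dz).$$
From now on, $X'$ is an independent copy of $X$, with sum $S'$, and $d_i=X_i'-X_i$.

## 4. Arbitrarily Many Sources

For $q\in(0,1]$, define
$$\Lambda(q)=\frac{\log(1/q)}{\log\big(e+\log(1/q)\big)} .$$

**Theorem 1.**

(a) There is an absolute constant $c>0$ such that, for every $\eta\in(0,1]$, the function
$$f_\eta(q)=\frac{c\,\eta\,q^2}{\log^4(e/q)}\;e^{-\eta\Lambda(q)},\qquad f_\eta(0)=0,$$
is a universal guarantee.

(b) If $f$ is a universal guarantee and $f(1)>0$, then for all sufficiently small $q>0$,
$$f(q)\le q^2\,e^{-f(1)\Lambda(q)/17}.$$

Every power of $\log(e/q)$ is $e^{o(\Lambda(q))}$ as $q\to0$. The two parts therefore combine into a characterization.

**Corollary 1.** Let $f:[0,1]\to[0,1]$ be nondecreasing, with $f(0)=0$ and $f(q)>0$ for $q>0$. Some positive multiple of $f$ is a universal guarantee if and only if
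$$\liminf_{q\to0}\ \frac{\log\big(q^2/f(q)\big)}{\Lambda(q)}>0 .$$

For instance, no positive multiple of $q^2/\log^A(e/q)$ is a universal guarantee, however large $A$ is. Theorem 1 also shows that the coefficient of $\Lambda$ can be made small only by accepting a proportionally small value of $f(1)$.

### 4.1. Achieving the Guarantee

The proof of part (a) rests on a dichotomy. Either disclosure reaches $T_k$ with probability of order $q_k^2$, or the overshoot $e_k$ is carried by large jumps of individual sources, and such jumps are few.

**Lemma 4.** Suppose $\mathbf P(S\ge T_k)<q_k^2/400$, and let $y=2e_k/q_k$.

1. We have $\sum_i\mathbf P(|d_i|\ge2y)<32k$.
2. There is a set $G\subseteq\mathbb R^n$ with $\mathbf P(X\in G)\ge q_k/4$ such that every $x\in G$ satisfies
$$\sum_ix_i\ge b_k\qquad\text{and}\qquad\sum_iU_i(x_i,2y)\ge q_ky/4 .$$

The sources spend jumps of each size at a rate that decreases with the expected number of jumps that large. By the first part of the lemma, this costs only a power of $k$ at scale $k$. It also keeps the total expected spending bounded. On an event of probability $q$, the total spending is then typically $O(\Lambda(q))$, which produces the exponential factor in $f_\eta$.

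### 4.2. Limits on Guarantees

The impossibility results use layers of sources like those in Example 1. A receiver at one layer requires undiluted good news from all layers up to her own. She also requires a lift that is financed by the next layer.

**Lemma 5.** Let $n_1,\dots,n_r$ be positive integers, and let $0<p_1\le1/n_1$ and $\delta>0$. There are a prior with $\sum_ln_l$ two-point sources, positive numbers $Q_0=1,\ Q_1=p_1^{n_1},\ Q_2,\dots,Q_{r-1}$, and cutoffs $t_0,\dots,t_{r-1}$ with the following properties.

1. For each $l$, we have $V(t_l)\ge Q_l$.
2. For every product experiment there are $\theta_1,\dots,\theta_r\in[0,1]$ such that, for $0\le l<r$,
$$\mathbf P(M\ge t_l)\le Q_l^2\Big(8\,\theta_{l+1}\,e^{-(n_1\theta_1+\dots+n_l\theta_l)}+\delta\Big)+4n_1p_1\mathbf 1\{l=0\}.\tag{3}$$

Here $\theta_l$ is the average fraction of good news that layer $l$ dilutes. Two layers suffice for Theorem 1(b): the cutoff $t_0$ forces $\theta_1$ to be large, and the cutoff $t_1$ charges $e^{-n_1\theta_1}$ for it. The proofs for this section are in Appendix B.

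## 5. A Fixed Number of Sources

The priors behind Theorem 1(b) use more and more sources as $q$ decreases. This is necessary. Let $\gamma_n$ be the supremum of all $\gamma$ such that $\gamma q^2$ is a universal guarantee for $n$ sources.

**Theorem 2.** For every $n\ge1$,
$$\frac{10^{-5}}n\le\gamma_n\le\frac{256}n .$$

For the lower bound, each source spends at most a fraction $1/(2n)$ of each state. With probability at least $1/2$, no source is spent. The difficulty is that infinitely many cutoffs compete for this budget, and dividing it by fixed summable weights would lose a factor depending on $q$. We instead group the cutoffs according to the size of $e_k$. Cutoffs in one group share a starting level, and their costs form a geometric series. Different groups either use disjoint parts of each source's upper tail or have summable costs.

For the upper bound, we use about $\log_2n$ layers in Lemma 5. Dilution in one layer forces exponentially more dilution in the next, and this is impossible unless the guaranteed constant is $O(1/n)$. The proof is in Appendix C.

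## 6. Discussion

For a known receiver, the loss from decentralization is quadratic and does not depend on the number of sources. Our results show that ignorance of the receiver adds a second loss. It is a factor of order $n$ for priors with $n$ sources. Uniformly in $n$, it is a factor $e^{\eta\Lambda(q)}$, which is smaller than every power of $1/q$ and larger than every power of $\log(1/q)$.

We have determined these losses up to absolute constants, in the prefactor for Theorem 2 and in the exponent for Theorem 1. We do not know the sharp constants, or whether $n\gamma_n$ converges.

---

## Appendix A. Proofs from Section 3

**Proof of Lemma 1.** If $V(t)>q_k$, some experiment has an event $A=\{\mathbf E[S\mid\sigma]\ge t\}$ with $\mathbf P(A)>q_k$. For every $b$,
$$t\le\mathbf E[S\mid A]\le b+\frac{\mathbf E(S-b)^+}{q_k}.$$
Taking the infimum over $b$ proves the first part.

For the second part, $\mathbf P(S\ge T_k)<\mathbf P(S\ge b_k)$ gives $b_k<T_k$. Let $a=\mathbf E(S-b_k)^+$. By the definition of $T_l$, we have $q_l(T_l-b_k)\le a$ for every $l$. In particular $a>0$, and
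$$a\le e_k+(T_k-b_k)\,\mathbf P(S>b_k)\le e_k+a/2 .$$
Hence $0<a\le2e_k$, which gives the remaining claims. ∎

**Proof of Lemma 2.** Write $h(m)=\mathbf P(\tau\le m)$ for a random variable $\tau$ in $[-\infty,\infty]$ that is independent of everything else. Set $V(-\infty)=1$ and $V(\infty)=0$. Let $v=V(h)$, and assume $v>0$.

Every experiment has value at most $\mathbf E\,V(\tau)$, so $\mathbf E\,V(\tau)\ge v$. It follows that $\mathbf E[V(\tau);V(\tau)\ge v/2]\ge v/2$. Since $f(q)/q$ is nondecreasing,
$$\mathbf E\,h(M)\ge\mathbf E\,f(V(\tau))\ge\frac{f(v/2)}{v/2}\ \mathbf E[V(\tau);V(\tau)\ge v/2]\ge f(v/2).\qquad∎$$

**Proof of Lemma 3.** Let $\beta_{ik}=\min\{q_k/2,\,r_{ik}\}$. Then $\sum_k\beta_{ik}\le1/2$ and $\kappa_i\le1/2$. The signals of source $i$ are pairs $(x,k)$ with $x\in\mathbb R$ and $k\in\mathcal K\cup\{0\}$. In state $z$, the source does one of the following.

- With probability $\beta_{ik}(z)$ it sends $(z,k)$. We say it is *lifted at scale $k$*.
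- It sends $(x,k)$ according to the measure $g_{ik}(x,z)\,\mu_i(dx)$. We say it is *spent*. This has total probability $\kappa_i(z)$.
- With the remaining probability it sends $(z,0)$.

The signal $(x,0)$ reveals the state. For $k\in\mathcal K$, the joint law of the signal $(x,k)$ and the state $z$ is
$$\mu_i(dx)\,\big[\beta_{ik}(x)\,\delta_x(dz)+g_{ik}(x,z)\,\mu_i(dz)\big].$$
Wherever $g_{ik}>0$ we have $z-x-y_k\ge(z-x)/2$. Thus
$$-y_k\beta_{ik}(x)+\int g_{ik}(x,z)(z-x-y_k)\,\mu_i(dz)\ge y_k\big(r_{ik}(x)-\beta_{ik}(x)\big)\ge0 .$$
So the posterior mean after $(x,k)$ is at least $x+y_k$, almost surely.

A source that is not spent therefore has $M_i\ge X_i$, which gives (1). Given $X$ and given that no source is spent, the sources are lifted at scale $k$ independently, each with probability at least $\beta_{ik}(X_i)$. At least one of them is lifted with probability at least
$$1-e^{-\sum_i\beta_{ik}(X_i)}\ge\tfrac12\min\Big\{1,\sum_i\beta_{ik}(X_i)\Big\}\ge\tfrac12\min\Big\{\frac{q_k}2,\sum_ir_{ik}(X_i)\Big\}.$$
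On this event $M\ge S+y_k$, which gives (2). ∎

## Appendix B. Proofs from Section 4

### B.1. Proof of Lemma 4

Write $q,b,T$ for $q_k,b_k,T_k$. By Lemma 1, $y>0$ and $T\le b+y$. Let
$$\xi_i=\min\{d_i^2/(4y^2),\,1\},\qquad v=\sum_i\mathbf E\,\xi_i .$$
We show that $v<32k$. This implies the first part, because $\xi_i=1$ when $|d_i|\ge2y$.

Suppose $v\ge32k$. The Chernoff bound gives
$$\mathbf P\Big(\sum_i\xi_i\le v/2\Big)\le e^{-v/8}\le e^{-4k}\le q^2/8 .$$
Also $\mathbf P(S+S'\ge2b)\ge q^2/4$. Hence the event
$$H=\Big\{S+S'\ge2b,\ \ \sum_id_i^2\ge64y^2\Big\}$$
has probability at least $q^2/8$.

Interchange each pair $X_i,X_i'$ independently with probability $1/2$. This preserves both the joint law and the event $H$. The sum of the first vector becomes $(S+S')/2+R/2$, where $R=\sum_i\epsilon_id_i$ and the $\epsilon_i$ are independent fair signs. Given $(X,X')$, the variable $R$ is symmetric and satisfies $\mathbf E R^4\le3(\mathbf E R^2)^2$. By the Paley–Zygmund inequality, $R\ge\frac12(\sum_id_i^2)^{1/2}$ with conditional probability at least $3/32$. On $H$, the sum is then at least $b+2y\ge T$. Therefore $\mathbf P(S\ge T)\ge3q^2/256$, contrary to the hypothesis.

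For the second part, let $W=\sum_id_i\mathbf 1\{|d_i|\le2y\}$. Its summands are independent and symmetric. Since $\cosh u\le1+u^2$ for $|u|\le1$,
$$\mathbf E\,e^{W/(2y)}\le\prod_i(1+\mathbf E\,\xi_i)\le e^{32k}.$$
Using $u^+\le e^u$, we obtain $\mathbf E(W-80ky)^+\le2y\,e^{-8k}$. Define
$$\omega(x)=\mathbf E\big[(W-80ky)^+\mid X=x\big],\qquad G=\Big\{x:\ b\le\sum_ix_i<T,\ \ \omega(x)\le qy/8\Big\}.$$
Markov's inequality gives $\mathbf P(\omega(X)>qy/8)\le16e^{-8k}/q\le q/8$. Thus
$$\mathbf P(X\in G)\ge q/2-q^2/400-q/8\ge q/4 .$$

Fix $X=x\in G$. We have $S'-T\le\sum_id_i\le\sum_id_i\mathbf 1\{d_i>2y\}+W$, and so
$$(S'-T)^+\le\sum_id_i\mathbf 1\{d_i>2y\}+(W-80ky)^++80ky\,\mathbf 1\{S'>T\}.$$
Take the expectation over $X'$. Since $e_k=qy/2$ and $kq\le1/2$,
$$\frac{qy}2\le\sum_iU_i(x_i,2y)+\frac{qy}8+\frac{qy}{10}.$$
This proves the second part. ∎

### B.2. Proof of Theorem 1(a)

**The experiment.** For $r>0$, let
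$$N(r)=\sum_i\mathbf P(|d_i|\ge r),\qquad\psi(r)=(1+N(r))^{-2}.$$
Let $\mathcal K$ be the set of $k$ with $\mathbf P(S\ge T_k)<q_k^2/400$. Fix $\theta\in(0,1/2]$, to be chosen below. We apply Lemma 3 with
$$y_k=\frac{2e_k}{q_k},\qquad g_{ik}(x,z)=\frac\theta{2k^2}\,\psi(z-x)\,\mathbf 1\{z-x>2y_k\}.$$
Since $\sum_k1/(2k^2)<1$, we have $\sum_kg_{ik}\le\theta$ and $\kappa_i\le\theta\lambda_i$, where
$$\lambda_i(z)=\int_{x<z}\psi(z-x)\,\mu_i(dx)\in[0,1].$$

**The cost of spending.** Let $\nu$ be the sum of the laws of the $|d_i|$, restricted to $(0,\infty)$. Then $N(r)=\nu([r,\infty))$, so $\nu\{r:N(r)\le u\}\le u$ for every $u\ge0$. Hence
$$\sum_i\mathbf E\,\lambda_i(X_i)\le\int\psi\,d\nu=\int_0^\infty\frac{2\,\nu\{N\le u\}}{(1+u)^3}\,du\le\int_0^\infty\frac{2u}{(1+u)^3}\,du=1 .$$
The variable $L=\sum_i\lambda_i(X_i)$ is a sum of independent $[0,1]$-valued terms with total mean at most $1$. The Chernoff bound gives $\mathbf P(L\ge m)\le(e/m)^m$ for $m\ge1$.

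Let $m_k$ be the least integer $m\ge3$ with $(e/m)^m\le q_k^2/800$. Then $m_k\sim2\Lambda(q_k)$, so
$$m_k\le C\big(1+\Lambda(q_k)\big)$$
for an absolute constant $C\ge1$. Since $1-u\ge e^{-2u}$ on $[0,1/2]$, we have
$$\prod_i(1-\kappa_i(X_i))\ge e^{-2\theta m_k}\tag{4}$$
outside an event of probability at most $q_k^2/800$.

**Scales outside $\mathcal K$.** Here $\mathbf P(S\ge T_k)\ge q_k^2/400$. By (1) and (4),
$$\mathbf P(M\ge T_k)\ge q_k^2e^{-2\theta m_k}/800 .$$

**Scales in $\mathcal K$.** By the first part of Lemma 4, $\psi(r)\ge(33k)^{-2}$ for $r>2y_k$. On the set $G$ of that lemma,
$$\sum_ir_{ik}(x_i)\ge\frac1{2y_k}\cdot\frac\theta{2k^2}\cdot\frac1{(33k)^2}\cdot\frac{q_ky_k}4=\frac{\theta q_k}{16\cdot33^2\,k^4}.$$
The last quantity is less than $q_k/2$. On $G$ we also have $S+y_k\ge b_k+y_k\ge T_k$, by Lemma 1. The event that $X\in G$ and (4) holds has probability at least $q_k/8$. Thus (2) gives
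$$\mathbf P(M\ge T_k)\ge\frac{\theta\,q_k^2\,e^{-2\theta m_k}}{256\cdot33^2\,k^4}.$$

**Conclusion.** Take $\theta=\eta/(2C)$, and let $F(q)=\eta q^2e^{-\eta\Lambda(q)}/\log^4(e/q)$. In both cases we have shown that $\mathbf P(M\ge T_k)\ge c_1F(q_k)$ for an absolute constant $c_1>0$.

The function $s\mapsto s/\log(e+s)$ has derivative in $(0,1]$ on $[0,\infty)$. Hence $F(q)/q$ is nondecreasing, and $F(q/2)\ge c_2F(q)$ for an absolute constant $c_2>0$.

If $V(t)>0$, choose $k\ge1$ with $q_k<V(t)\le2q_k$. By Lemma 1, $t\le T_k$, so
$$\mathbf P(M\ge t)\ge c_1F(q_k)\ge c_1c_2F(V(t)).$$
Lemma 2 now gives $\mathbf E\,h(M)\ge c_1c_2^2F(V(h))$ for every $h$. ∎

### B.3. Proof of Lemma 5

**The prior.** Set $K_0=0$, and for $l=1,\dots,r$ set
$$B_l=1+2K_{l-1},\qquad K_l=K_{l-1}+n_lB_l .$$
Layer $l$ consists of $n_l$ sources. Each is *high*, with value $B_l$, with probability $p_l$, and has value $0$ otherwise. Define
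$$a_l=n_lp_lB_l,\qquad Q_l=\prod_{j\le l}p_j^{n_j},\qquad t_l=K_l+\frac{a_{l+1}}{4Q_l}.$$
We choose $p_2,\dots,p_r$ at the end of the proof. They will satisfy $n_{l+1}p_{l+1}\le Q_l$, which holds for $l=0$ by assumption.

**The joint value.** Let $A_1$ be the event that all sources in the first $l$ layers are high. Let $A_2$ be the event that some source in layer $l+1$ is high, and let $A=A_1\cup A_2$. Then $Q_l\le\mathbf P(A)\le2Q_l$. Since $B_{l+1}\ge2K_l$,
$$\mathbf E[S-K_l;A]\ge a_{l+1}-K_l\,\mathbf P(A_2)\ge a_{l+1}-K_ln_{l+1}p_{l+1}\ge a_{l+1}/2 .$$
Thus $\mathbf E[S\mid A]\ge t_l$. Revealing whether $A$ occurs shows that $V(t_l)\ge Q_l$.

**Product experiments.** Let $\epsilon=1/(2\sum_ln_l)$. A source $i$ in layer $j$ has $0\le M_i\le B_j$. Call it *intact* if $M_i\ge(1-\epsilon)B_j$. Let $\vartheta_i$ be the probability that it is not intact, given that it is high. Let $\theta_j$ be the average of $\vartheta_i$ over layer $j$. Being intact is determined by $\sigma_i$, so
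$$\mathbf E[M_i;\text{intact}]=B_jp_j(1-\vartheta_i),\qquad\mathbf E[M_i;\text{not intact}]=B_jp_j\vartheta_i .\tag{5}$$
In particular, $\mathbf P(\text{intact})\le p_j(1-\vartheta_i)/(1-\epsilon)$.

Let $Z$ be the sum of the $M_i$ over the layers after $l$. The event $M\ge t_l$ can occur in two ways.

First, some source in the first $l$ layers may fail to be intact, which requires $l\ge1$. Then $Z\ge\epsilon$. By Markov's inequality, this has probability at most $\sum_{j>l}a_j/\epsilon$.

Second, all sources in the first $l$ layers may be intact. This has probability at most $2Q_l\,e^{-(n_1\theta_1+\dots+n_l\theta_l)}$, because the product of the factors $(1-\epsilon)^{-1}$ is at most $2$. We also need the independent event $Z\ge a_{l+1}/(4Q_l)$. Some source in layer $l+1$ is intact with probability at most $2n_{l+1}p_{l+1}$. Applying Markov's inequality and (5) to the remaining contributions gives
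$$\mathbf P\Big(Z\ge\frac{a_{l+1}}{4Q_l}\Big)\le2n_{l+1}p_{l+1}+4Q_l\theta_{l+1}+4Q_l\sum_{j>l+1}\frac{a_j}{a_{l+1}}.$$

Combining the two cases,
$$\mathbf P(M\ge t_l)\le8Q_l^2\theta_{l+1}e^{-(n_1\theta_1+\dots+n_l\theta_l)}+4Q_ln_{l+1}p_{l+1}+8Q_l^2\sum_{j>l+1}\frac{a_j}{a_{l+1}}+\mathbf 1\{l\ge1\}\sum_{j>l}\frac{a_j}\epsilon .$$

For $l=0$, the second term is $4n_1p_1$. Every other error term is proportional to a single $p_j$ with $j\ge2$ and $j>l$, and its coefficient depends only on $p_1,\dots,p_{j-1}$ and the layer sizes. We can therefore choose $p_2,\dots,p_r$ in order, so small that these terms add up to at most $\delta Q_l^2$ for each $l$ and that $n_{l+1}p_{l+1}\le Q_l$. This gives (3). ∎

### B.4. Proofs of Theorem 1(b) and Corollary 1

**Proof of Theorem 1(b).** Let $\phi=f(1)$. For small $q$, let $m$ be the largest positive integer with $(\phi/(16m))^m\ge q$. Then $m\sim\Lambda(q)$ as $q\to0$. Apply Lemma 5 with
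$$r=2,\quad n_1=m,\quad n_2=1,\quad p_1=q^{1/m}\le\frac\phi{16m},\quad\delta=\min\{\phi/4,\,e^{-m}\}.$$
Take a product experiment that achieves $f$ for this prior.

At the cutoff $t_0$, inequality (3) gives $\phi\le8\theta_1+\phi/2$. Hence $\theta_1\ge\phi/16$. At the cutoff $t_1$ we have $Q_1=q$, so
$$f(q)\le q^2\big(8e^{-m\phi/16}+e^{-m}\big)\le9q^2e^{-m\phi/16}.$$
This is at most $q^2e^{-\phi\Lambda(q)/17}$ for all sufficiently small $q$. ∎

**Proof of Corollary 1.** Necessity follows from Theorem 1(b). Conversely, suppose the limit inferior exceeds $2\eta$ for some $\eta\in(0,1]$. Then $f(q)\le f_\eta(q)$ for all $q$ below some $q_*>0$. On $[q_*,1]$, the function $f$ is bounded and $f_\eta$ is bounded away from zero. So a positive multiple of $f$ lies below $f_\eta$ everywhere. ∎

## Appendix C. Proof of Theorem 2

### C.1. The Lower Bound

Let $\mathcal K$ be the set of $k$ with
$$\mathbf P(S\ge T_k)<\frac{q_k^2}{16n}.$$
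Lemma 1(2) applies to every $k\in\mathcal K$. If $\mathcal K$ is empty, the experiment below is full disclosure.

**Step 1: Grouping the scales.** Let $k_1=\min\mathcal K$. Given $k_j$, let $k_{j+1}$ be the first later element of $\mathcal K$ with $e_{k_{j+1}}<e_{k_j}/2$, if there is one. *Group $j$* consists of the $k\in\mathcal K$ with $k_j\le k<k_{j+1}$, with no upper limit if $k_{j+1}$ does not exist. Write
$$E_j=e_{k_j},\qquad\pi_j=q_{k_j}.$$
Every $k$ in group $j$ has $e_k\ge E_j/2$.

Successive groups are far apart in probability. By Lemma 1(2),
$$\frac{E_j}2<E_j-E_{j+1}\le\big(T_{k_{j+1}}-T_{k_j}\big)\,\mathbf P(S>T_{k_j})\le\frac{2E_j}{\pi_{j+1}}\cdot\frac{\pi_j^2}{16n}.$$
Hence
$$\pi_{j+1}<\frac{\pi_j^2}{4n}.\tag{6}$$

Call group $j$ *isolated* if $j=1$ or $E_{j-1}>8nE_j$, and *attached* otherwise. Set $j^*=j$ for an isolated group and $j^*=j-1$ for an attached group. For $k$ in group $j$, define
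$$y_k=\frac{2E_{j^*}}{q_k},\qquad w_k=\frac{E_{j^*}}{E_j}\cdot\frac{q_k}{\pi_{j^*}},\qquad I_k=\Big[\frac{E_j}{8n},\,E_j\Big].$$

**Step 2: The weights are summable.** We claim that
$$\sum_{k\in\mathcal K}w_k\,\mathbf 1\{u\in I_k\}\le6\qquad\text{for every }u\ge0.\tag{7}$$
The weights in an isolated group add up to at most $2$. The intervals of distinct isolated groups $j<j'$ are disjoint, because $E_j/(8n)\ge E_{j'-1}/(8n)>E_{j'}$. So isolated groups contribute at most $2$ in total.

The weights in an attached group $j$ add up to at most $16n\,\pi_j/\pi_{j-1}$, which is less than $4\pi_{j-1}$ by (6). Since $\sum_j\pi_j\le1$, attached groups contribute at most $4$. This proves (7).

**Step 3: The experiment.** Fix a source $i$ and a state $x$, and consider the finite measure $\nu_{i,x}(dz)=(z-x)^+\mu_i(dz)$. Define
$$u_i(x,z,s)=\nu_{i,x}\big((z,\infty)\big)+s\,\nu_{i,x}(\{z\}),\qquad s\in[0,1].$$
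This is the distributional transform of $\nu_{i,x}$, taken from the top. For $r>0$, it maps the measure $\nu_{i,x}(dz)\,ds$ on $\{z>x+r\}\times[0,1]$ to Lebesgue measure on $[0,U_i(x,r)]$.

We apply Lemma 3 with
$$g_{ik}(x,z)=\frac{w_k}{12n}\ \mathbf 1\{z-x>2y_k\}\int_0^1\mathbf 1\{u_i(x,z,s)\in I_k\}\,ds .$$
By (7), $\sum_kg_{ik}\le1/(2n)$. Therefore
$$\prod_i(1-\kappa_i(X_i))\ge1/2 .\tag{8}$$
For $k$ in group $j$, the transform gives
$$r_{ik}(x)=\frac{w_k}{24n\,y_k}\Big(\min\{U_i(x,2y_k),\,E_j\}-\frac{E_j}{8n}\Big)^+ .\tag{9}$$

**Step 4: Enough lifting is available.** Fix $k$ in group $j$ and a profile $x$ with $\sum_ix_i<T_k$. With $d_i=X_i'-x_i$,
$$(S'-T_k)^+\le\sum_id_i\mathbf 1\{d_i>2y_k\}+2ny_k\,\mathbf 1\{S'>T_k\}.$$
Taking expectations,
$$\sum_iU_i(x_i,2y_k)\ge e_k-2ny_k\frac{q_k^2}{16n}\ge\frac{E_j}2-\frac{E_{j^*}q_k}4 .$$
For an isolated group, $E_{j^*}q_k\le E_j/2$. For an attached group, (6) gives
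$$E_{j^*}q_k\le8nE_j\pi_j\le2E_j\pi_{j-1}^2\le E_j/2$$
as well. In both cases $\sum_iU_i(x_i,2y_k)\ge E_j/4$.

The positive parts in (9) therefore add up to at least $E_j/4-E_j/8=E_j/8$. It follows that
$$\sum_ir_{ik}(x_i)\ge\frac{w_k}{24n\,y_k}\cdot\frac{E_j}8=\frac{q_k^2}{384\,n\,\pi_{j^*}}.\tag{10}$$
The right side is less than $q_k/2$, because $q_k\le\pi_{j^*}$.

**Step 5: Conclusion.** For $k$ in group $j$, let $b=b_{k_{j^*}}$. Lemma 1(2) gives $b+y_k\ge T_k$. Moreover,
$$\mathbf P(b\le S<T_k)\ge\frac{\pi_{j^*}}2-\frac{q_k^2}{16n}\ge\frac{\pi_{j^*}}4 .$$
Combining this with (2), (8) and (10),
$$\mathbf P(M\ge T_k)\ge\frac{\pi_{j^*}}4\cdot\frac12\cdot\frac{q_k^2}{384\,n\,\pi_{j^*}}\cdot\frac12=\frac{q_k^2}{6144\,n}.$$
For $k\notin\mathcal K$, inequalities (1) and (8) give the stronger bound $q_k^2/(32n)$.

If $V(t)>0$, choose $k$ with $q_k<V(t)\le2q_k$. Lemma 1 then gives $\mathbf P(M\ge t)\ge V(t)^2/(24576\,n)$. By Lemma 2,
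$$\mathbf E\,h(M)\ge\frac{V(h)^2}{98304\,n}$$
for every decision function $h$. Hence $\gamma_n\ge10^{-5}/n$. ∎

### C.2. The Upper Bound

Suppose $\gamma q^2$ is a universal guarantee for $n$ sources and $\gamma n\ge256$. Since $\gamma\le1$, we have $n\ge256$. Let
$$r=\lfloor\log_2n\rfloor,\qquad n_l=\lfloor n/2^l\rfloor\quad(1\le l\le r).$$
Then $\sum_ln_l\le n$, $n_l\ge n/2^{l+1}$, and $n_r=1$. Apply Lemma 5 with $\delta=\gamma/4$ and $p_1=\gamma/(16n_1)$. Add constant sources equal to zero to reach $n$ sources, and take a product experiment that achieves the guarantee.

Put $u_0=0$ and $u_l=n_l\theta_l$ for $l\ge1$. For $0\le l<r$, inequality (3) gives
$$\gamma\le8\theta_{l+1}e^{-u_l}+\gamma/2 .$$
Consequently,
$$u_{l+1}\ge\frac n{2^{l+2}}\cdot\frac\gamma{16}\,e^{u_l}\ge2^{2-l}e^{u_l}.$$
Thus $u_1\ge4$. If $u_l\ge2l+2$, then $u_{l+1}\ge4e^2(e^2/2)^l\ge2l+4$. By induction, $u_r\ge2r+2$. This contradicts $u_r\le n_r=1$, so $\gamma_n\le256/n$. ∎
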